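\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}

\title{Conjugacy and Colorings in Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belk and Matucci showed that conjugacy in Thompson's groups $F$, $T$, and $V$
amounts to equivalence of closed strand diagrams. We give a short proof that
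treats the three groups together. We color the edges of a diagram by paths, so
that a split cuts a path in half and a merge joins two paths. Reductions do not
change the set of colorings, and the colorings of a closure are the maps that
intertwine the given element with another one. The theorem follows formally
from these two facts.
\end{abstract}

\maketitle

\section{Introduction}

\newword{Thompson's groups} $F$, $T$, and $V$ date from the 1960's, and act on
the interval, the circle, and the Cantor set, respectively. An element of any of
them cuts the space into finitely many standard dyadic pieces and rescales these
onto the pieces of a second such subdivision. The usual reference is~\cite{CFP}.

The conjugacy problem was solved for $V$ by Higman~\cite{Hig} and for $F$ by
Guba and Sapir~\cite{GS}. Belk and Matucci~\cite{BM} then found one criterion
for all three groups: two elements are conjugate exactly when the closures of
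their strand diagrams are related by certain local moves, called reductions.
Their method has since been adapted to many other groups
\cite{Aroca,GL,Tar1,Tar2}. The purpose of this paper is to give a simpler proof
of their main theorem \cite[Theorem~3.1]{BM}, in its full groupoid form.

The difficulty is to produce a conjugator from an equivalence of closures, and
in~\cite{BM} this takes three steps. First, confluence is used to reduce the two
closures to a common diagram. Second, each reduction is realized by a
conjugation, in cases that depend on the type of the reduction and on how it
meets the cut along which the diagram was closed \cite[Proposition~3.2]{BM}.
Third, two cuts of one closed diagram are compared in an infinite cyclic cover
\cite[Proposition~3.3]{BM}. The accounts in \cite{Aroca,BM2} follow the same
plan. Tarocchi~\cite{Tar2} instead makes the cut part of the data. Equivalence
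then implies conjugacy by design, but the cut must be shifted to allow
reductions, and the third step returns when the cut is to be forgotten.

We keep the infinite cyclic cover and dispense with all three steps. To a closed
diagram we attach its \newword{colorings}, whose definition involves no cut.
They are unaffected by reductions, because halving a path and joining two paths
are inverse operations. The colorings of the closure of $f$ are the solutions
$h$ of an equation $hf=ah$. To find a conjugator from $f$ to $g$, we start with
the solution $h=\id$ of $hg=gh$, carry its coloring over to the closure of $f$,
and read off the result. No cut is ever moved, and we need not know that the
intermediate diagrams are closures of anything.

Several older ideas lie behind this argument. It is modeled on quandle colorings
of knot diagrams~\cite{Joyce}. In the case of $V$ our colors form a
J\'onsson--Tarski algebra~\cite{JT}, and the connection between these algebras
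and $V$ goes back to Galvin, Thompson, and Higman (see~\cite{Hig,Brown}).
Regarding faces as points and edges as intervals is the dual viewpoint
of~\cite{GS}. For $T$, Calegari~\cite{Cal} used the related fact that a train
track in the mapping torus still encodes the dynamics after it is split open.
Our last step is the usual proof of the Yoneda lemma.

Section~\ref{sec:diagrams} contains definitions and standard background, and
Section~\ref{sec:proof} contains the new proof. In Section~\ref{sec:reduced} we
verify that reduced closed diagrams are unique. This is not needed for the main
theorem, but it gives the form of the criterion that is used in algorithms.

\section{Diagrams and Their Closures}\label{sec:diagrams}

We work in three settings at once: \newword{planar} for $F$,
\newword{cylindrical} for $T$, and \newword{abstract} for~$V$. The first two are
the \newword{embedded} settings. Everything said about faces, or about endpoints
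of paths, is to be ignored in the abstract setting. The diagrams and moves below
are those of~\cite{BM}.

\subsection{Thompson-like Maps and Strand Diagrams}

In the embedded settings, let $J=[0,1]$, with $\sigma_0(x)=x/2$ and
$\sigma_1(x)=(x+1)/2$. In the abstract setting, let $J=\{0,1\}^{\mathbb N}$, and
let $\sigma_0,\sigma_1\colon J\to J$ prepend the digits $0$ and~$1$. For a binary
word $w=w_1\cdots w_d$, put $\sigma_w=\sigma_{w_1}\cdots\sigma_{w_d}$. According
to the setting, let
\[
X_n=[0,n],\qquad X_n=\R/n\Z,\qquad\text{or}\qquad X_n=\{1,\dots,n\}\times J,
\]
and let $\iota_1,\dots,\iota_n\colon J\to X_n$ parametrize its $n$ unit pieces
in order.

By a \newword{path} in $X_n$ we mean a map $p\colon J\to X_n$ such that
$p\sigma_w$ has the form $\iota_i\sigma_v$ for every sufficiently long word~$w$.
A map $h\colon X_m\to X_n$, invertible or not, is \newword{Thompson-like} if
each $h\iota_i$ is a path. Such maps take paths to paths and are closed under
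composition. The Thompson-like bijections of $X_1$ form the group $F$, $T$,
or~$V$. The property of paths that drives our proof is evident:
\begin{equation}\label{eq:halve}
r\mapsto(r\sigma_0,\,r\sigma_1)\ \text{ is a bijection from paths to pairs of
paths $(p,q)$ with $p(1)=q(0)$.}
\end{equation}
We write $(p,q)\mapsto p*q$ for its inverse.

A \newword{split} is a vertex with one incoming edge, its \newword{trunk}, and
two outgoing edges, its left and right \newword{branches}. We number the
branches $0$ and~$1$. A \newword{merge} is the same, except that the branches
come in and the trunk goes out.

\begin{definition}
An \newword{$(m,n)$-diagram} is a finite acyclic digraph whose vertices are $m$
numbered univalent sources, $n$ numbered univalent sinks, and some splits and
merges. An abstract diagram is taken up to isomorphism of these data. A planar
or cylindrical diagram is embedded in $[0,1]\times[0,1]$ or $S^1\times[0,1]$, up
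to isotopy, with the sources in linear or cyclic order on the top and the sinks
likewise on the bottom. The embedding then determines left and right, and the
components of the complement are called \newword{faces}.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,font=\small]
\draw (0,3)--(0,2.2) node[midway,left]{$r$};
\draw (0,2.2) to[out=210,in=150] node[midway,left]{$r\sigma_0$} (0,0.8);
\draw (0,2.2) to[out=-30,in=30] node[midway,right]{$r\sigma_1$} (0,0.8);
\draw (0,0.8)--(0,0) node[midway,left]{$r'$};
\fill (0,2.2) circle (2pt); \fill (0,0.8) circle (2pt);
\draw[->,thin] (1.3,1.5)--(1.9,1.5) node[midway,above]{I};
\draw (2.3,3)--(2.3,0) node[pos=.13,right]{$r$} node[pos=.87,right]{$r'$};
\begin{scope}[xshift=5.3cm]
\draw (-.6,3)--(0,2.1) node[midway,left]{$p$};
\draw (.6,3)--(0,2.1) node[midway,right]{$q$};
\draw (0,2.1)--(0,0.9) node[midway,left]{$p*q$};
\draw (0,0.9)--(-.6,0) node[midway,left]{$p'$};
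\draw (0,0.9)--(.6,0) node[midway,right]{$q'$};
\fill (0,2.1) circle (2pt); \fill (0,0.9) circle (2pt);
\draw[->,thin] (1,1.5)--(1.6,1.5) node[midway,above]{II};
\draw (2.2,3)--(2.2,0) node[pos=.13,left]{$p$} node[pos=.87,left]{$p'$};
\draw (2.9,3)--(2.9,0) node[pos=.13,right]{$q$} node[pos=.87,right]{$q'$};
\end{scope}
\end{tikzpicture}
\caption{Reductions of types I and II, with edges directed downward. The labels
are used in the proof of Proposition~\ref{prop:moves}.}
\label{fig:moves}
\end{figure}

There are two \newword{reductions}, drawn in Figure~\ref{fig:moves}:
\begin{enumerate}
\item[I.] If the left and right branches of a split are the left and right
branches of a merge, and this bigon bounds a disk face, delete the bigon and
join the two trunks.\smallskip
\item[II.] If the trunk of a merge is the trunk of a split, delete it and join
the branches, left to left and right to right.
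\end{enumerate}
Reductions generate the relation of \newword{equivalence}, and $[\ff]$ denotes
the class of~$\ff$. The \newword{concatenation} $\ff\cdot\fg$ attaches each sink
of $\ff$ to the source of $\fg$ with the same number.

Call a diagram a \newword{forest pair} if it admits no type~II reduction. Since
reductions remove vertices, every diagram is equivalent to a forest pair. In a
forest pair, the splits form a forest rooted at the sources, and the merges form
a forest rooted at the sinks. The edge reached from source $i$ by following the
word $w$ through splits has \newword{upper address} $\iota_i\sigma_w$.
\newword{Lower addresses} are defined in the same way, going backward from the
sinks through merges. Every edge has at least one address, and the edges with
both are the \newword{leaves}. The upper addresses of the leaves subdivide
$X_m$ and their lower addresses subdivide $X_n$, in the same linear or cyclic
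order if the diagram is embedded. Hence there is a unique Thompson-like
bijection $f\colon X_m\to X_n$ such that
\begin{equation}\label{eq:leaf}
f\alpha=\beta\quad\text{for each leaf with upper address $\alpha$ and lower
address $\beta$.}
\end{equation}
Exchanging the forests shows that $f^{-1}$ is Thompson-like too. This is the
familiar description of Thompson's groups by pairs of trees~\cite{Brown,CFP},
whose proof we recall.

\begin{proposition}\label{prop:dictionary}
Rule \eqref{eq:leaf} identifies the classes of $(m,n)$-diagrams with the
Thompson-like bijections $X_m\to X_n$, and turns concatenation into composition.
\end{proposition}

\begin{proof}
Any diagram acts on infinite binary sequences fed into its sources: a split
removes the first digit and sends the rest along that branch, and a merge
prepends the number of the branch used. This action is unchanged by reductions
and composes under concatenation. For a forest pair it is $f$ written in binary,
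so $f$ depends only on the class. Conversely, for all large $d$, a given
Thompson-like bijection $f$ has exactly one forest pair whose leaves all have
depth $d$ in the upper forest. Any forest pair for $f$ expands to this one, once
$d$ is large enough, by inserting bigons in leaves.
\end{proof}

The classes therefore form a groupoid, and $[\ff]$ is conjugate to $[\fg]$ if
and only if the corresponding maps satisfy $hf=gh$ for a Thompson-like
bijection~$h$.

\subsection{Closed Diagrams}

\begin{definition}
A \newword{closed diagram} is a finite digraph $D$ of splits and merges,
possibly with \newword{free loops} that have no vertices, together with a class
$c\in H^1(D;\Z)$ that is positive on directed cycles.
\begin{enumerate}
\item In the planar setting, $D$ is embedded in the annulus $[0,1]\times S^1$,
up to isotopy.\smallskip
\item In the cylindrical setting, $D$ is embedded in the torus $S^1\times S^1$,
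up to isotopy and Dehn twists about $S^1\times\{1\}$.\smallskip
\item In the abstract setting, $D$ is taken up to isomorphisms that preserve
left, right, and~$c$.
\end{enumerate}
In the embedded settings, $c$ is the winding number in the second factor.
\end{definition}

The \newword{closure} $\ff'$ of an $(m,m)$-diagram $\ff$ is formed by gluing
each sink to the source with the same number. Its class $c$ counts passages
through the gluing points, with sign.

Reductions I and II apply to closed diagrams, with the proviso in type~I that
$c$ vanish on the bigon. A closed walk in the new graph comes from a closed walk
in the old one, and inherits its value of~$c$. There is also a third reduction:
\begin{enumerate}
\item[III.] If two free loops have the same value of $c$, and together bound an
annular face, delete one of them. (The result is the same for either choice.)
\end{enumerate}
These three moves generate \newword{equivalence} of closed diagrams, and a
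closed diagram that admits none of them is \newword{reduced}. Clearly equivalent
$(m,m)$-diagrams have equivalent closures.

\begin{remark}\label{rmk:three}
Insert a bigon in a free loop. As observed in~\cite{BM}, a type~I reduction now
restores the loop, while a type~II reduction along the third edge yields two
parallel copies of it. Thus a type~III reduction is an inverse type~II reduction
followed by a type~I reduction.
\end{remark}

For the groups themselves, the criterion takes the following form
\cite[Section~2.2]{BM}. We deduce it from the main theorem in
Section~\ref{sec:reduced}.

\begin{theorem}[Belk--Matucci]\label{thm:groups}
Let $G$ be $F$, $T$, or $V$. Two elements of $G$ are conjugate in $G$ if and
only if closing and fully reducing their $(1,1)$-diagrams gives the same closed
diagram.
\end{theorem}

\section{Proving the Conjugacy Criterion}\label{sec:proof}

This section is devoted to the main theorem, which holds in each of the three
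settings.

\begin{theorem}[Belk--Matucci]\label{thm:main}
An $(m,m)$-diagram $\ff$ and an $(n,n)$-diagram $\fg$ have equivalent closures
if and only if\/ $[\ff]$ is conjugate to $[\fg]$.
\end{theorem}

Given a closed diagram $D$, let $\widetilde D$ be the pullback of $\R\to S^1$
along a map $D\to S^1$ representing $c$, and let $\tau$ be the deck
transformation $+1$. This cover may be disconnected. In the embedded settings it
is the preimage of $D$ in $[0,1]\times\R$ or $S^1\times\R$, so it has faces.
Isotopies, the permitted Dehn twists, and the permitted isomorphisms all
preserve $c$, and hence lift to identifications of covers that commute
with~$\tau$.

\begin{definition}\label{def:coloring}
Let $Y$ be one of the spaces $X_1,X_2,\dots$. A \newword{coloring} of
$\widetilde D$ assigns a path $p_e$ in $Y$ to each edge $e$, and a point of $Y$
to each face, subject to two rules:
\begin{enumerate}
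\item If the trunk of a vertex has color $r$, then its left and right branches
have colors $r\sigma_0$ and $r\sigma_1$.\smallskip
\item The faces to the left and right of an edge $e$ have colors $p_e(0)$ and
$p_e(1)$.
\end{enumerate}
(A line with no vertices counts as an edge.) For a Thompson-like bijection
$a\colon Y\to Y$, let $\Col(D,a)$ be the set of colorings such that
$p_e=a\,p_{\tau e}$ for every edge~$e$.
\end{definition}

For Thompson-like bijections $a\colon Y\to Y$ and $b\colon Y'\to Y'$, put
\[
\Hom(a,b)=\{\text{Thompson-like maps } k\colon Y\to Y' \text{ such that }
ka=bk\}.
\]
Applying $k\in\Hom(a,b)$ to every color gives a map $\Col(D,a)\to\Col(D,b)$, and
composing with $k$ gives a map $\Hom(f,a)\to\Hom(f,b)$. A family of bijections
between such sets, one for each $a$, is \newword{natural} if it commutes with
these maps. We need two such families.

\begin{proposition}\label{prop:moves}
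If $D$ and $E$ are equivalent closed diagrams, then there are natural bijections
$\Col(D,a)\cong\Col(E,a)$.
\end{proposition}

\begin{proof}
By Remark~\ref{rmk:three}, we may assume that $E$ is obtained from $D$ by one
reduction of type I or~II. The move takes place in a small neighborhood of a
bigon (with its disk) or of an edge, and $c$ vanishes there. This neighborhood
therefore lifts to disjoint copies of itself, and $\widetilde E$ is obtained
from $\widetilde D$ by making the move in every copy.

The coloring rules are local. So fix a coloring of the part outside the copies,
and consider extending it over one copy, with the outer edges colored as in
Figure~\ref{fig:moves}. We use~\eqref{eq:halve}.
\begin{enumerate}
\item[I.] Before the move, an extension exists if and only if $r$ and $r'$ have
the same halves, that is, $r=r'$. The bigon must then be colored
$r\sigma_0,r\sigma_1$, and its face $r(1/2)$. After the move, the condition is
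again $r=r'$.\smallskip
\item[II.] Before the move, the trunk must be colored $p*q$, which is defined
because the face between $p$ and $q$ has color $p(1)=q(0)$. So an extension
exists if and only if $(p,q)=(p',q')$. After the move, the condition is the
same, since the two faces that are joined have colors $p(1)$ and $p'(1)$.
\end{enumerate}
All these extensions are unique. Thus each coloring of $\widetilde D$ agrees
outside the copies with exactly one coloring of $\widetilde E$, and conversely.
By uniqueness, this bijection commutes with $\tau$ and with applying any
Thompson-like map to the colors. It therefore restricts to natural bijections
$\Col(D,a)\cong\Col(E,a)$.
\end{proof}

\begin{proposition}\label{prop:closure}
If the $(m,m)$-diagram $\ff$ represents $f\colon X_m\to X_m$, then there are
natural bijections $\Col(\ff',a)\cong\Hom(f,a)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:moves}, we may assume that $\ff$ is a forest pair. The
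cover of $\ff'$ is a stack of copies $\ff_j$ of $\ff$, for $j\in\Z$, with
$\ff_{j+1}=\tau\ff_j$ attached below $\ff_j$. Given a coloring, define a
Thompson-like map $u_j\colon X_m\to Y$ by letting $u_j\iota_i$ be the color at
source $i$ of~$\ff_j$. Rule~(2) says that these paths fit together.

By rule~(1), an edge of $\ff_j$ with upper address $\alpha$ has color
$u_j\alpha$, and an edge with lower address $\beta$ has color $u_{j+1}\beta$.
By~\eqref{eq:leaf}, these prescriptions agree on the leaves if and only if
\begin{equation}\label{eq:levels}
u_j=u_{j+1}f\qquad\text{for all } j.
\end{equation}
Conversely, they turn any sequence of Thompson-like maps
satisfying~\eqref{eq:levels} into a unique coloring. Indeed, the faces of
$\ff_j$ are the gaps beside the leaves, one for each point $x$ of the
subdivision of the domain, and rule~(2) holds exactly when the face at $x$ is
colored $u_j(x)$. Since $u_j(x)=u_{j+1}(f(x))$, these colors match where $\ff_j$
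meets $\ff_{j+1}$.

The coloring lies in $\Col(\ff',a)$ if and only if $u_j=au_{j+1}$ for all $j$,
that is, $u_j=a^{-j}u_0$. For such a sequence, \eqref{eq:levels} says precisely
that $au_0=u_0f$. So sending a coloring to $u_0$ is a bijection onto
$\Hom(f,a)$, and it is clearly natural.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ and $g$ be the maps represented by $\ff$ and~$\fg$. If $\ff'$ and $\fg'$
are equivalent, the two propositions give natural bijections
\[
\Phi_a\colon\ \Hom(f,a)\cong\Col(\ff',a)\cong\Col(\fg',a)\cong\Hom(g,a).
\]
Put $h=\Phi_g^{-1}(\id)\in\Hom(f,g)$ and $k=\Phi_f(\id)\in\Hom(g,f)$. By
naturality,
\[
hk=h\,\Phi_f(\id)=\Phi_g(h)=\id
\qquad\text{and}\qquad
\Phi_f(kh)=k\,\Phi_g(h)=k=\Phi_f(\id).
\]
Hence $kh=\id$ as well, and $h$ is a Thompson-like bijection with $hf=gh$.

The other direction is the easy one, and goes as in~\cite{BM}. If $g=hfh^{-1}$,
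choose diagrams $\fh$ for $h$ and $\fk$ for $fh^{-1}$. Then $\ff$ is equivalent
to $\fh\cdot\fk$, and $\fg$ to $\fk\cdot\fh$. These two concatenations have the
same closure. In the embedded settings one sees this by rotating the second
factor. In the abstract setting the graphs are the same, and the classes $c$
agree because a closed walk enters $\fh$ as often as it leaves.
\end{proof}

\section{Uniqueness of Reduced Closed Diagrams}\label{sec:reduced}

To pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:groups}, we write out
the confluence argument that is indicated in~\cite{BM}; compare
also~\cite{Tar2}. We use Newman's lemma~\cite{New}: if a rewriting system has no
infinite sequence of moves, and the results of any two moves on the same object
can be rewritten to a common object, then each equivalence class contains
exactly one object that admits no move.

\begin{proposition}\label{prop:unique}
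Each equivalence class of closed diagrams contains exactly one reduced diagram.
\end{proposition}

\begin{proof}
A move of type I or II lowers the number of vertices, and a move of type~III
preserves this number and removes a free loop. So there is no infinite sequence
of reductions.

Now take two different reductions of one diagram. If they share no vertex and no
free loop, they take place in disjoint neighborhoods and commute. If they share
a free loop, both are of type~III, and each amounts to deleting that loop.

Suppose that they share a vertex. A vertex takes part in at most one move of
each type, so one move has type~I and the other has type~II. If they share just
one vertex, then the bigon and the type~II edge form a piece with three vertices
on which $c$ vanishes. Both moves replace this piece by a single merge (if the
shared vertex is the split) or by a single split (if it is the merge), and the
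results are equal. If they share both vertices, we are in the situation of
Remark~\ref{rmk:three}, and the results differ by a type~III reduction. Newman's
lemma therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
A conjugator between two elements of $G$ in the groupoid is a Thompson-like
bijection of $X_1$, so it lies in~$G$. By Theorem~\ref{thm:main}, the elements
are conjugate in $G$ if and only if their closures are equivalent. By
Proposition~\ref{prop:unique}, this holds if and only if the closures reduce to
the same diagram.
\end{proof}

\end{document}
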